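\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bN}{\bar N}
\newcommand{\bl}{\bar\lambda}
\newcommand{\bs}{\bar\sigma}
\newcommand{\br}{\bar\rho}

\begin{document}

\title{\Large\bfseries Exact asymptotics of Bayesian free-knot intensity smoothing for inhomogeneous Poisson processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
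\maketitle

\begin{abstract}
We determine the asymptotic form of the posterior distribution when a smooth Poisson intensity is estimated with a free-knot spline prior. The knots arrange themselves in a locally equidistant lattice with an explicit density. The estimation error has an exact rate and constant, and its limit law is not Gaussian: it is that of a Bernoulli polynomial evaluated at a uniform variable. The noise pins the lattice in place, and as a result the posterior standard deviation is smaller than the error by a factor of exact order $(\log n)^{1/3}$. Credible balls and pointwise credible intervals therefore have asymptotic coverage zero, the latter on average across the curve. For cubic and higher order splines, $(\log n)^{1/3}$ is the order of inflation that is necessary and sufficient for a credible ball to cover. We also show that the knots of one posterior draw yield intervals with asymptotically exact average coverage. The proofs rest on a new stability theorem for monosplines of nearly minimal norm.
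\end{abstract}

\section{Introduction}

The arrival times of calls, neural spikes or insurance claims are commonly modelled by an inhomogeneous Poisson process, and the statistical task is then to smooth the observed events into an intensity curve. A popular Bayesian solution treats the curve as a spline whose knots are unknown in both number and position \cite{DMS,DGK}. Such an analysis usually reports three things: the posterior mean, pointwise credible intervals, and a histogram of the sampled knots.

Belitser, Serra and van Zanten \cite{BSZ} produced these three summaries for call center data and proved that their posterior contracts at the minimax rate up to a logarithmic factor. Further upper bounds for priors with random knots or partitions are given in \cite{BS,RR,PLJ}. A bound on the rate does not say what the knot histogram estimates, how the error is distributed, or whether the credible intervals can be believed.

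For neighbouring methods these questions have answers. If the knots are deterministic, the bias of a regression spline is described by a Bernoulli polynomial and the centred estimator is asymptotically normal \cite{ZSW}. The best deterministic knot densities are also known \cite{BaS,AS}. If the truth is a spline with a known number of knots, the problem is parametric \cite{SH}. Bayesian intervals for smoothing splines cover well on average across the curve \cite{Ny}, and adaptive Gaussian priors give credible balls that cover after a constant inflation, for polished tail truths \cite{SVZ}. For sieve priors, Rousseau and Szab\'o \cite{RS} showed under a similar condition that an inflation of order $\sqrt{\log n}$ is sufficient, and that it can be necessary. For a growing number of free knots, the evidence we know of is numerical. Edwards \cite{Ed} finds good coverage in most simulations, and relates the loss of coverage for strong signals to the logarithmic cost of a knot.

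In this paper we answer all three questions for a class of priors that includes the one of \cite{BSZ}, when the true intensity is smooth. Three things happen.
\begin{enumerate}
\item The knots \emph{crystallize}. Although they are uniformly scattered under the prior, they are locally equidistant under the posterior, with an explicit limiting density. The error is, to first order, a Bernoulli polynomial repeated between consecutive knots.
\item The lattice is \emph{pinned} by the noise. If it could slide, averaging over the knots would turn the bias into posterior spread. This does not occur, and the spread is smaller than the error by the exact order $(\log n)^{1/3}$. Credible sets fail to cover, and the inflation they need differs from that for Gaussian and for sieve priors.
\item The knot spacings reveal the size of the error, including the constant. This gives valid frequentist statements without undersmoothing.
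\end{enumerate}

The main deterministic tool is a stability version of the theorem that equidistant knots give the periodic monospline of least norm (see \cite{Zh}). We prove it by combining a linear programming bound in the style of Cohn and Kumar \cite{CK} with the zero counting that is classical for monosplines. The exponent $1/3$ comes from the balance between elasticity and disorder introduced in physics by Larkin \cite{La} and by Imry and Ma \cite{IM}.

Section \ref{sec:model} describes the model and the prior, and Section \ref{sec:theory} contains the results. Section \ref{sec:con} discusses their scope. All proofs are in the appendix.

\section{Free-knot intensity smoothing}\label{sec:model}

\subsection{Statistical model}

We observe $n$ periods of a Poisson process with a periodic intensity, and take the period as the unit of time. Superposing the periods gives a sufficient statistic $N$, a Poisson process on $[0,1]$ with intensity $n\la$. Its law is $\PP_\la$, and the likelihood is proportional to $\exp(\int\log\la\,dN-n\int\la)$. The true intensity is $\la_0$, and we write $\PP_0$ and $\EE_0$ for the corresponding law and expectation.

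\subsection{Prior on the intensity function}

Fix an order $q\ge2$ and bounds $0<\la_-<\la_+<\infty$. Cubic splines have $q=4$. The prior $\Pi$ is defined in three steps.
\begin{enumerate}
\item (Number of knots) The number $K$ of inner knots satisfies, for some $a\ge0$, $c>0$ and all large $k$,
\[
\log\Pi(K=k)=-ak\log k+O(k),\qquad \Pi(K>k)\le e^{-ck}.
\]
Poisson laws have $a=1$. Geometric and negative binomial laws have $a=0$.
\item (Positions) Given $K$, the knots $t_1<\dots<t_K$ are the order statistics of a uniform sample on $(0,1)$. Alternatively, they are a uniformly chosen $K$-subset of the grid of mesh $(K+q)^{-2}$ in $(0,1)$.
\item (Coefficients) Given the knots, $\la=\sum_{i=1}^{K+q}\theta_iB_i$, where the $B_i$ are the B-splines of order $q$, normalized to sum to one, and the $\theta_i$ are independent and uniform on $[\la_-,\la_+]$.
\end{enumerate}
The prior of \cite{BSZ} is the grid version with a Poisson number of knots.

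\subsection{Posterior inference}

Let $\hat\la$ be the posterior mean. For $\alpha\in(0,1)$, let $R_\alpha$ be the radius of the smallest $L^2$-ball around $\hat\la$ with posterior mass at least $1-\alpha$. Let $I_\alpha(t)$ be the equal-tailed credible interval of level $1-\alpha$ for $\la(t)$. For a draw from the posterior, put $t_0=0$, $t_{K+1}=1$ and
\[
\Delta(t)=t_{i+1}-t_i,\qquad U(t)=\frac{t-t_i}{t_{i+1}-t_i},\qquad t\in[t_i,t_{i+1}).
\]
These are the length of the knot interval containing $t$ and the relative position of $t$ in it.

\section{Theoretical results}\label{sec:theory}

Throughout we assume that $\la_-<\la_0<\la_+$ on $[0,1]$, and that $\la_0^{(q)}$ exists, is H\"older continuous of some positive order, and is not identically zero. It may vanish on an arbitrary proper closed subset. Define
\[
h=\Big(\frac{\log n}{n}\Big)^{\frac1{2q+1}},\qquad \eps=h^q,\qquad \ell=\lceil(\log n)^{1/3}\rceil,\qquad \gamma=\frac{q+a}{2q+1}.
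\]
It will turn out that $\gamma\log n$ is the price of one knot. Let $\beta$ be the $1$-periodic function that equals the $q$th Bernoulli polynomial divided by $q!$ on $[0,1]$. Put $b=\int_0^1\beta^2=\sum_{k\ne0}(2\pi k)^{-2q}$ and
\[
\rho=\Big(\frac{qb\,(\la_0^{(q)})^2}{\gamma\la_0}\Big)^{\frac1{2q+1}},\qquad
\sigma=-\operatorname{sign}(\la_0^{(q)})\sqrt{\frac{\gamma\la_0\rho}{qb}}.
\]
Note that $\sigma=-\la_0^{(q)}/\rho^q$ wherever $\rho>0$.

\subsection{The knots and the error}

\begin{theorem}[Asymptotic form of a posterior draw]\label{thm:form}
There is a constant $C$ such that the posterior probability that
\begin{gather}
\sup_{t\in[0,1]}\Big|h\,\#\{1\le i\le K:t_i\le t\}-\int_0^t\rho\Big|\le \frac C\ell,\label{eq:dens}\\
\int_0^1\rho\,\min\Big\{1,\Big(\frac{\rho\Delta}{h}-1\Big)^2\Big\}\le \frac C{\ell^2},\label{eq:cryst}\\
\big\|\la-\la_0-\eps\sigma\beta(U)\big\|_2\le \frac{C\eps}\ell\label{eq:exp}
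\end{gather}
all hold has $\PP_0$-expectation $1-O(n^{-4})$.
\end{theorem}

The proof is given in Appendix \ref{sec:p1}. By \eqref{eq:dens}, there are $(1+o(1))h^{-1}\int\rho$ knots, and their histogram estimates a density proportional to $\{(\la_0^{(q)})^2/\la_0\}^{1/(2q+1)}$. This quantifies the empirical observation in \cite{BSZ} that knots gather where the intensity fluctuates. The density has the form of the optimal one of Barrow and Smith \cite{BaS}, weighted by the Fisher information. Statement \eqref{eq:cryst} says that the individual spacings, and not just their local averages, are close to $h/\rho$. The expansion \eqref{eq:exp} takes the place of a Bernstein--von Mises theorem.

\subsection{The spread of the posterior}

Theorem \ref{thm:form} fixes the spacing of the lattice but leaves its phase open. Since $\int_0^1\beta=0$, a uniform posterior phase would make the posterior mean much more accurate than a posterior draw. The next theorem shows that the data fix the phase.

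\begin{theorem}[Exact order of the posterior spread]\label{thm:spread}
We have
\begin{equation}\label{eq:var}
\EE_0\int_0^1\Var(\la(t)\mid N)\,dt\asymp\frac{\eps^2}{(\log n)^{2/3}}.
\end{equation}
If $q\ge4$, then moreover for every $\eta>0$ there is a $\delta>0$ such that
\begin{equation}\label{eq:anti}
\PP_0\Big(\sup_{f\in L^2}\Pi\big(\|\la-f\|_2\le\delta\eps/\ell\mid N\big)\le\eta\Big)\to1.
\end{equation}
\end{theorem}

The proof is given in Appendix \ref{sec:p2}. The exponent can be understood as follows. Shift a stretch of $m$ knots smoothly by a fixed fraction of the spacing. This changes each spacing by a relative amount of order $1/m$, which costs $m\cdot m^{-2}\log n$ in expected log-likelihood. It also changes the random part of the log-likelihood by an amount of order $\sqrt{m\log n}$. The two are comparable when $m\asymp\ell$. Each stretch of $\ell$ knots therefore settles in the position that fits the noise best, and gains $\ell^2$. In effect a free knot uses of the order of $(\log n)^{1/3}$ degrees of freedom, while its squared bias, on the same scale, is of order $\log n$.

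\subsection{Limit law and frequentist coverage}

In the next theorem, $E\subset\{\la_0^{(q)}\ne0\}$ is any Borel set of positive measure, $\xi$ is uniform on $E$ and independent of everything else, and $U_0$ is uniform on $[0,1]$. The quantities $K$ and $\Delta$ refer to a single posterior draw, and $\PP_0$ includes the randomness of that draw.

\begin{theorem}[Limit law and coverage]\label{thm:cov}\leavevmode
\begin{enumerate}
\item[(i)] In distribution and in probability, respectively,
\[
\frac{\hat\la(\xi)-\la_0(\xi)}{\eps\,\sigma(\xi)}\to\beta(U_0),\qquad
\frac{\|\hat\la-\la_0\|_2^2}{\eps^2}\to\frac\gamma q\int_0^1\la_0\rho .
\]
The same holds for a posterior draw in place of $\hat\la$.
\item[(ii)] If $0<L_n=o((\log n)^{1/3})$, then
\[
\PP_0\big(\|\hat\la-\la_0\|_2\le L_nR_\alpha\big)\to0,\qquad
\int_E\PP_0\big(\la_0(t)-\hat\la(t)\in L_n(I_\alpha(t)-\hat\la(t))\big)\,dt\to0 .
\]
If $q\ge4$ and $L_n\ge C(\log n)^{1/3}$ with $C$ large enough, the first probability tends to $1$.
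\item[(iii)] Let $z_\alpha$ be the $(1-\alpha)$-quantile of $|\beta(U_0)|/\sqrt b$. Then
\[
\frac1{|E|}\int_E\PP_0\bigg(|\hat\la(t)-\la_0(t)|\le z_\alpha\sqrt{\frac{\gamma\hat\la(t)\log n}{q\,n\,\Delta(t)}}\bigg)dt\to1-\alpha,
\]
and in probability
\[
\frac{n}{K\log n}\int_0^1\frac{(\hat\la-\la_0)^2}{\hat\la}\to\frac\gamma q .
\]
\end{enumerate}
\end{theorem}

The proof is given in Appendix \ref{sec:p3}. For these intensities \cite{BSZ} gives the upper bound $(n/\log^pn)^{-q/(2q+1)}$ for every $p>1$. Part (i) shows that the exact rate has $p=1$ and identifies the constant. Part (ii) with $L_n=1$ shows that the usual credible intervals cover a vanishing fraction of the curve, in contrast with those of smoothing splines.

Part (iii) repairs this using only the output of the sampler and known constants. Its second statement gives a ball around $\hat\la$ whose radius is asymptotically equal to the actual error. Enlarging that radius by any fixed factor greater than one gives coverage tending to one.

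\section{Concluding remarks}\label{sec:con}

For a smooth intensity, a free-knot posterior finds an asymptotically optimal set of knots for the number of knots that it uses. Its own spread understates its error, but the error can be read off from the knots. The factor $(\log n)^{1/3}$ grows very slowly, so the results are compatible with the good coverage seen at moderate signal strength in \cite{Ed}.

Our statements concern a fixed intensity that is smoother than the order of the splines, and fully observed arrival times. The pointwise statements are averages over an arbitrary set of positive measure. We have not proved them at a single prescribed point. For $q=2,3$ we obtain the exact order \eqref{eq:var} and the necessity of the inflation, but not \eqref{eq:anti}. These cases, binned counts and rougher intensities are left for further work.

\appendix

\section{Proofs}

Constants $c,C$, and those implied by $\lesssim$, may change from line to line. In Appendix \ref{sec:mono} they depend only on $q$. Afterwards they may also depend on $\la_0$ and the prior, and $n$ is large.

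\subsection{A stability theorem for monosplines}\label{sec:mono}

A \emph{monospline} on an interval or circle $I$, with knots $x_1<\dots<x_k$, is a function $M$ whose distributional derivative satisfies
\[
M^{(q)}=1-\mu,\qquad \mu=\sum_ic_i\delta_{x_i}.
\]
The weights $c_i$ are real and may be zero. On an interval, $M$ is $x^q/q!$ minus a spline of order $q$. The function $\beta$ is a monospline with unit weights at the integers. The knots cut $I$ into \emph{gaps} $[x_i,x_{i+1})$ of lengths $g_i$, where for an interval $x_0$ and $x_{k+1}$ are its endpoints. With $\kappa=2qb$, define
\[
\cE(I)=\int_IM^2+\kappa k-(\kappa+b)|I|,\qquad
S(I)=\sum_i\Big[(g_i-1)^2+\int_{x_i}^{x_{i+1}}\big(M(x)-\beta(x-x_i)\big)^2dx\Big].
\]
The excess $\cE$ is additive over half-open subintervals, and it is zero on a period of $\beta$.

\begin{proposition}\label{prop:stab}
Every monospline on an interval $I$ satisfies $\cE(I)\ge cS(I)-C$.
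\end{proposition}

\begin{proof}
\emph{Step 1: an identity on the circle.} The function $s(x)=(\sin\pi x/\pi x)^2$ is the characteristic function of a symmetric variable $X$ with a triangular density on $[-2\pi,2\pi]$. Thus $s(i\tau)=\EE e^{\tau X}=(\sinh\pi\tau/\pi\tau)^2$. Define
\[
u(x)=s(x)\int_0^\infty\frac{\tau}{\pi(x^2+\tau^2)}\,\frac{\tau^{2q-1}}{(2q-1)!\,s(i\tau)}\,d\tau .
\]
This function is continuous, nonnegative and $O(x^{-4})$. Its only zeros are double zeros at the nonzero integers. Its Fourier transform is
\[
\hat u(\omega)=\int_0^\infty\frac{\EE e^{-\tau|\omega-X|}}{\EE e^{\tau X}}\,\frac{\tau^{2q-1}}{(2q-1)!}\,d\tau .
\]
For $\omega>0$ we have $e^{-\tau|\omega-X|}\le e^{-\tau\omega}e^{\tau X}$. Hence $m(\omega)=1-\omega^{2q}\hat u(\omega)$ is positive for $|\omega|<2\pi$ and zero otherwise. The expansion $\sinh^{-2}y=4\sum_{j\ge1}je^{-2jy}$ gives $u(0)=\kappa$, and Poisson summation then gives $\hat u(0)=\kappa-b$.

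Let $M$ be a monospline on a circle of length $R$. Its normalized Fourier coefficients satisfy $|\hat\mu(\omega)|=|\omega|^q|\hat M(\omega)|$ for $0\neq\omega\in(2\pi/R)\ZZ$, and $\sum c_i=R$. Let $i$ run over one period and $j$ over the periodically extended knots. Then $\sum_{i,j}c_ic_ju(x_i-x_j)=R\sum_\omega\hat u(\omega)|\hat\mu(\omega)|^2$. Combining this with Parseval's identity we obtain
\begin{equation}\label{eq:id}
\cE=R\sum_\omega m(\omega)|\hat M(\omega)|^2+\kappa\sum_i(c_i-1)^2+\sum_i\sum_{j\ne i}c_ic_ju(x_i-x_j).
\end{equation}
In particular $\cE\ge0$ if no weight is negative.

\emph{Step 2: weights of both signs.} We show that on the circle $\cE\ge\kappa k_-$, where $k_-$ is the number of negative weights. Let $k_+$ be the number of positive weights. For a signed measure $\nu$ of mass zero, put $\|\nu\|^2=R\sum_{\omega\neq0}\omega^{-2q}|\hat\nu(\omega)|^2$. For a positive continuous density $\nu$, let $V(\nu)$ be the minimum of $\|\nu-\mu'\|^2$ over positive measures $\mu'$ with the same mass as $\nu$ and at most $k_+$ atoms. It is attained, by compactness.

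Let a minimizer $\mu'$ have atoms $y_1,\dots,y_j$, and let $F\in C^{2q-2}$ be a periodic solution of $(-1)^qF^{(2q)}=\nu-\mu'$. Varying the weights and positions shows that, after adding a constant to $F$, we have $F(y_i)=F'(y_i)=0$ for all $i$. Between consecutive atoms $F^{(2q-2)}$ is strictly convex or strictly concave, so it has at most $2j$ zeros. If $F$ had a further zero, or if some $F''(y_i)$ vanished, then by Rolle's theorem $F''$, and hence $F^{(2q-2)}$, would have $2j+1$ zeros. So $F$ does not change sign. Since $\int F\,d\nu=\|\nu-\mu'\|^2>0$, we get $F\ge0$.

Let $w\ge0$ be continuous, and apply this to $\nu=1+tw$ with $t\in[0,1]$. Removing mass $s\int w$ from the heaviest atom of $\mu'$ gives, for small $s>0$,
\[
V(1+(t-s)w)\le V(1+tw)-2s\int Fw+O(s^2)\le V(1+tw)+O(s^2),
\]
uniformly in $t$. Summing over small steps yields $V(1)\le V(1+w)$. Write $\mu=\mu_+-\mu_-$, and let $w$ tend weakly to $\mu_-$ while having the same mass. Then
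\[
\int M^2\ge\|1+\mu_--\mu_+\|^2\ge V(1)\ge(\kappa+b)R-\kappa k_+,
\]
where the last inequality is Step 1. This proves the claim.

\emph{Step 3: intervals.} Suppose that $M,\dots,M^{(q-1)}$ are bounded by a constant at both ends of an interval. We can then \emph{close} $M$ to a periodic monospline as follows. Join the ends by an arc of sufficiently large constant length. By cutting off the two Taylor polynomials slowly, choose a bounded smooth function $G$ on the arc that matches these derivatives at both ends and has $|G^{(q)}|\le1/2$. Let $\mu'$ be the $q$-point Gauss quadrature rule for the weight $1-G^{(q)}$, and continue $M$ along the arc by $M^{(q)}=1-\mu'$. The rule is exact for polynomials of degree less than $q$, so the derivatives of $M$ match at the far end. The $q$ new weights are positive and bounded, and $\cE$ changes by $O(1)$.

Now let $I$ be any interval, and put $\cE'=\cE-\kappa k_-/2$. Cut $I$ into unit cells and a shorter remainder, on which $\cE'\ge-(\kappa+b)$. Discard the remainder, and discard cells from both ends as long as they have $\cE'\ge0$. If two or more cells remain, the end cells have boundedly many knots and bounded $\int M^2$. Each thus contains a knot-free interval of length at least $c$, at whose midpoint $M,\dots,M^{(q-1)}$ are bounded. Cutting there, closing, and applying Step 2 gives
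\begin{equation}\label{eq:base}
\cE(I)\ge\kappa k_-/2-C_0
\end{equation}
for a constant $C_0\ge1$. If at most one cell remains, \eqref{eq:base} is immediate.

\emph{Step 4: stability in the bounded case.} Consider a periodic monospline whose weights are nonnegative, and whose weights, gaps and number of knots per unit length are bounded by a constant. We show that $S\lesssim\cE$.

Let $n_i$ be the positive integer nearest to $g_i$. If $c_i,c_{i+1}\ge1/2$, then $(g_i-n_i)^2\lesssim c_ic_{i+1}u(g_i)$. Otherwise $(g_i-n_i)^2\lesssim(c_i-1)^2+(c_{i+1}-1)^2$. So $\sum(g_i-n_i)^2\lesssim\cE$ by \eqref{eq:id}. Call the points $x_i+1,\dots,x_i+n_i-1$ \emph{vacancies}, and list knots and vacancies in increasing order as $(y_j)_{j\in\ZZ}$. Let $e_j=|y_{j+1}-y_j-1|$, increased by $|c_i-1|$ if $y_j$ is the knot $x_i$. Over one period, $\sum e_j^2\lesssim\cE$.

Let $f$ be Lipschitz with $|f(x)|+|f'(x)|\lesssim(1+|x|)^{-4}$. Since $|y_j-y_i|\ge c|j-i|-C$, for $x\in[y_i,y_{i+1})$ we have
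\begin{equation}\label{eq:conv}
f*\mu(x)=\sum_{j:\,y_j\text{ a knot}}f\big(x-y_i-(j-i)\big)+O\Big(\sum_j\frac{e_j}{(1+|j-i|)^2}\Big).
\end{equation}
By Young's inequality, the error term has squared $L^2$-norm $O(\cE)$ over one period.

First take a Schwartz function $f\ge0$ with integral one that is positive on $[0,1/2]$ and has spectrum in $[-\pi,\pi]$. Then $\sum_jf(\cdot-j)=1$, and $\|f*\mu-1\|_2^2=\|f^{(q)}*M\|_2^2\lesssim\cE$ by \eqref{eq:id}. If $y_i$ is a vacancy, then $y_{i+1}\ge y_i+1/2$, and the main term in \eqref{eq:conv} is at most $1-c$ on $[y_i,y_i+1/2)$. So there are $O(\cE)$ vacancies, and $\sum(g_i-1)^2\lesssim\cE$. It also follows that, for any $f$ as in \eqref{eq:conv}, the sum may be extended to all $j$ with the same $L^2$-bound on the error.

Next take a Schwartz function $\varphi$ with spectrum in $[-\pi,\pi]$ and $\hat\varphi=1$ near $0$. All moments of $\varphi-\delta_0$ vanish, so it has a rapidly decreasing $q$-fold primitive $f$, to which \eqref{eq:conv} applies because $q\ge2$. We have
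\[
M=\varphi*M+f*\mu,\qquad \beta=\sum_jf(\cdot-j),\qquad \|\varphi*M\|_2^2\lesssim\cE .
\]
Thus $M(x)-\beta(x-y_i)$ has squared norm $O(\cE)$. Vacancies lie at integer distances from the preceding knot, so $S\lesssim\cE$.

\emph{Step 5: the general case.} Put $A=\cE(I)+2C_0\ge1$. If $I_1,\dots,I_j$ are disjoint subintervals of $I$, then \eqref{eq:base} applied to the complementary intervals gives
\begin{equation}\label{eq:sub}
\cE(I_1)+\dots+\cE(I_j)\le A+C_0j.
\end{equation}
Cut $I$ into unit cells. Call a cell bad if it has $\cE>2C_0$, contains a negative weight, or is the remainder. By \eqref{eq:base} and \eqref{eq:sub} there are $O(A)$ bad cells, and hence $O(A)$ maximal runs of other cells.

In each run of five or more cells, choose points with bounded $M,\dots,M^{(q-1)}$ in the second and in the penultimate cell. Call the interval between them a \emph{core}. Every knot-free interval of length $g$ satisfies $\int M^2\ge cg^{2q+1}$, so such intervals have bounded length within a run. The weights in a core are bounded, as is seen by testing $\mu=1-M^{(q)}$ against a smooth nonnegative function that equals one on a cell and is supported in three cells. We can therefore close each core and apply Step 4. By \eqref{eq:sub}, the gaps contained in cores contribute $O(A)$ to $S(I)$.

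The complement of the cores lies in $O(A)$ cells. By \eqref{eq:sub}, the remaining gaps therefore have number, total length and total $\int M^2$ all $O(A)$. Each of them satisfies $g_i^2\lesssim1+\int_{x_i}^{x_{i+1}}M^2$. Hence $S(I)\lesssim A$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:form}}\label{sec:p1}

We use three standard facts about splines of order $q$. Their constants do not depend on the knots.
\begin{enumerate}
\item[(S1)] If $s=\sum\theta_iB_i$, then $\theta_i^2\,|\operatorname{supp}B_i|\lesssim\int_{\operatorname{supp}B_i}s^2$ \cite[Section 4.6]{Sc}.
\item[(S2)] The $L^2$-projection onto a spline space on an interval is bounded in the uniform norm \cite{Sh}.
\item[(S3)] The operator $Qf=\sum_iQ_i(f)B_i$ of de Boor and Fix \cite{BF} reproduces polynomials of degree less than $q$. Here $Q_i(f)=\sum_{j<q}a_{ij}f^{(j)}(\tau_i)$, where $\tau_i$ is the left end of $\operatorname{supp}B_i$, $a_{i0}=1$, and $a_{ij}$ is a homogeneous polynomial of degree $j$ in the knot spacings within that support. Thus $|Qf-f|$ is at most a constant times the local maximum of $|f^{(q)}|$ times the $q$th power of the largest nearby spacing.
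\end{enumerate}

Put $J=1/h$, so that $n\eps^2=J\log n\asymp J\ell^3$. We write $o_*$ for a quantity that is uniformly $O(n^{-\delta})$ for some $\delta>0$. \emph{High probability} means $\PP_0$-probability $1-O(n^{-4})$. Let $\bN(dt)=N(dt)-n\la_0(t)\,dt$. The log-likelihood ratio is
\[
L(\la)=\int\log\frac{\la}{\la_0}\,d\bN-n\KL(\la),\qquad \KL(\la)=\int\Big(\la-\la_0-\la_0\log\frac\la{\la_0}\Big),
\]
and the posterior is $e^L\,d\Pi/Z$, with $Z=\int e^L\,d\Pi$. Define
\[
\cF=\Big(1+\frac b\kappa\Big)\gamma J\log n\int_0^1\rho .
\]

\paragraph{Local coordinates.}
Cut $[0,1]$ into equal \emph{blocks} of length $H\asymp h(\log n)^{2q+2}$. On each block, let $\bl,\br,\bs$ be the values of $\la_0,\rho,\sigma$ at the left endpoint, and let $p$ be the Taylor polynomial of $\la_0$ of degree $q$ at that point. By H\"older continuity, $\la_0-\bl$, $\rho-\br$, $\sigma-\bs$ and $(\la_0-p)/\eps$ are all $o_*$.

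A block is \emph{active} if $\br\ge1/\log n$, and \emph{flat} otherwise. On an active block $I$ with left endpoint $t_I$ we use the coordinate $x=(t-t_I)\br/h\in[0,R_I]$. Summing over active blocks,
\[
\sum_IR_I=J\int\rho+O(J/\log n).
\]
Let $W$ be $(nh/\br)^{-1/2}\bN$ expressed in this coordinate. For a function $f$ of $x$,
\begin{equation}\label{eq:scale}
\frac n2\int_I\frac{(\eps\bs f)^2}{\bl}\,dt=\frac{\gamma\log n}{\kappa}\int f^2dx,\qquad
\int_I\frac{\eps\bs f}{\bl}\,d\bN=w_I\sqrt{\log n}\int f\,dW,
\end{equation}
where $|w_I|=(\gamma/(qb\bl))^{1/2}\asymp1$. Cut each $[0,R_I]$ into \emph{strips} $[j\ell,(j+1)\ell)$, the last possibly shorter. The total number of strips is of order $J/\ell$.

Given a spline $\la$, write
\[
\la-p=r+v
\]
as follows. On flat blocks $r=0$. On an active block, $p+r$ is the $L^2$-projection of $p$ onto the splines on that block with the knots of $\la$. Then $r$ and $v$ are orthogonal on every block. By (S2), $\|r\|_\infty\lesssim H^q$ and $\|v\|_\infty\lesssim1$.

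On an active block, $r=\eps\bs M_I(x)$ for a monospline $M_I$. Let $S_I$ be its quantity $S$ from Appendix \ref{sec:mono}. Let $K_0$ count the knots that are not interior to an active block. We measure the disorder of the knots by
\[
D=K_0+\sum_IS_I .
\]
Finally, let $z=\eps\bs\beta(x-x_i)$ on the gap $[x_i,x_{i+1})$ of an active block, and $z=0$ on flat blocks. There are at most $4D$ gaps with $g_i<1/2$. This fact and \eqref{eq:scale} give
\begin{equation}\label{eq:KD}
K\lesssim J+D,\qquad n\|r-z\|_2^2\lesssim D\log n .
\end{equation}
There are $O(J/\log n)$ blocks, so Proposition \ref{prop:stab} and \eqref{eq:scale} give
\begin{equation}\label{eq:energy}
\frac n2\int\frac{r^2}{\bl}+\gamma K\log n\ \ge\ \cF+cD\log n-CJ .
\end{equation}

\begin{lemma}[Prior mass]\label{lem:prior}
For all $k\geq 0$,
\[
\Pi\big(K=k,\ \|\la-\la_0\|_2\le\eps\log^2n\big)\le\exp\big(-\gamma k\log n+C(k+J)\log\log n\big).
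\]
\end{lemma}

\begin{proof}
Put $j=k+1$ and $\epsilon'=\eps\log^2n$, and let $\Delta_1,\dots,\Delta_j$ be the knot spacings. Condition on the knots and on the last $q-1$ coefficients. By (S1), the first $j$ coefficients are confined to an ellipsoid of volume at most $(C\epsilon')^j\prod_i(j\Delta_i)^{-1/2}$.

The product has prior mean at most $C^j$. For uniform knots this is a Dirichlet integral. For a grid of mesh $1/m$, the $m\Delta_i$ form a uniform composition of $m$ into $j$ parts, so the mean is at most
\[
\binom{m-1}{j-1}^{-1}e^j\Big(\sum_{i\ge1}(ij/m)^{-1/2}e^{-ij/m}\Big)^j\le\frac mj\,(e\sqrt\pi)^j\le C^j .
\]
The probability in question is thus at most $\Pi(K=k)(C\epsilon')^{k+1}$. It remains to use $-k\log k\le-k\log J+J$.
\end{proof}

\paragraph{Control of the noise.}
For an interval $G\subset[0,1]$, let $\omega(G)$ be the supremum of $|\bN(G')|$ over subintervals $G'\subset G$. For a strip $\Gamma$, let
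\[
Y_\Gamma=\sup\big|W\{x\in G:\ x\bmod1\in G'\}\big|,
\]
the supremum being over intervals $G\subset\Gamma$ and $G'\subset[0,1)$. Call an interval \emph{long} if its length is at least $h(\log n)^{-P}$, where $P=2q(2q+2)+2$, and \emph{short} otherwise. Let $\Omega$ be the event that
\begin{align}
\omega(G)&\le C\big(\sqrt{n|G|\log n}+\log n\big)&&\text{for all intervals }G,\label{eq:o1}\\
\sum_{i=1}^m\frac{\omega(G_i)^2}{n|G_i|}&\le C(m\ell+J)&&\text{for all disjoint long }G_1,\dots,G_m\text{ with }|G_i|\le H,\label{eq:o2}\\
\sum_\Gamma Y_\Gamma^2&\le CJ.\label{eq:o3}
\end{align}

\begin{lemma}[Noise]\label{lem:noise}
For large $C$ the event $\Omega$ has high probability. On $\Omega$, every spline generated by the prior satisfies
\begin{align*}
\Big|\int\frac r{\bl}\,d\bN\Big|&\lesssim J\ell+\sqrt{J\ell\,D\log n}+D\ell^2,\\
\Big|\int\frac v{\bl}\,d\bN\Big|&\lesssim\sqrt n\,\|v\|_2\sqrt{J\ell+D\log n}+D\log n .
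\end{align*}
\end{lemma}

\begin{proof}
Bernstein's inequality on a grid of mesh $1/n$ gives \eqref{eq:o1}. For the other two bounds we use the following consequence of the Marcinkiewicz--Zygmund inequality.
\begin{enumerate}
\item[$(*)$] A sum of $m\ge n^\delta$ independent variables, whose moments of each order are uniformly bounded, is within $m^{2/3}$ of its mean with probability $1-O(n^{-5})$.
\end{enumerate}
For long $G$, the variables $X_G=\omega(G)^2/(n|G|)$ have bounded moments of each order, by Doob's inequality. So do the $Y_\Gamma^2/\ell$. Indeed, the image of $W$ under $x\mapsto(x,x\bmod1)$ is a scaled compensated Poisson process in the plane. Its distribution function is a two-parameter martingale, for which Doob's $L^p$-inequality holds with the constant squared \cite{Ca}. Now $(*)$ gives \eqref{eq:o3}.

Next, sum $X_G1\{X_G>\ell\}$ over the long dyadic intervals of length at most $2H$. The mean is $O(J(\log n)^P\ell^{-j})$ for every $j$. Applying $(*)$ at each dyadic level shows that the sum is at most $J$ with high probability. Each $G_i$ in \eqref{eq:o2} is covered by two dyadic intervals with length in $[|G_i|,2|G_i|)$, and each dyadic interval is used at most four times. This gives \eqref{eq:o2}.

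We now work on $\Omega$. For a polynomial $f$ of degree at most $q$ on $G$, integration by parts gives
\begin{equation}\label{eq:poly}
\Big|\int_Gf\,d\bN\Big|\lesssim\omega(G)\sup_G|f|\lesssim\frac{\omega(G)}{|G|^{1/2}}\Big(\int_Gf^2\Big)^{1/2}.
\end{equation}
The knots and block endpoints cut $v/\bl$ into $O(J+D)$ polynomial pieces, of which $O(D)$ are short. Apply \eqref{eq:poly} and the Cauchy--Schwarz inequality, with \eqref{eq:o2} on the long pieces and \eqref{eq:o1} on the short ones. This proves the second bound of the lemma.

For the first bound, obtain $z^\circ$ from $z$ by setting it to zero on the strips that contain more than $4\ell$ knots. There are $O(D/\ell)$ such strips, so $n\|r-z^\circ\|_2^2\lesssim D\log n$. The function $(r-z^\circ)/\bl$ has $O(J+D)$ polynomial pieces and is $O(H^q)$. By \eqref{eq:o1} and the choice of $P$, each short piece contributes $O(1)$. Hence
\[
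\Big|\int\frac{r-z^\circ}{\bl}\,d\bN\Big|\lesssim\sqrt{\ell(J+D)D\log n}+J+D,
\]
which is of the required order.

It remains to treat $z^\circ$. For a $1$-periodic $f$, let $\|f\|_V$ be its uniform norm plus its variation over a period. Writing $f$ as a mixture of indicators gives $|\int_Gf\,dW|\lesssim\|f\|_VY_\Gamma$ for intervals $G\subset\Gamma$. For consecutive intervals $G_0,\dots,G_m$ in $\Gamma$, summation by parts then gives
\begin{equation}\label{eq:abel}
\Big|\sum_i\int_{G_i}f_i\,dW\Big|\lesssim Y_\Gamma\Big(\|f_m\|_V+\sum_{i\geq1}\|f_i-f_{i-1}\|_V\Big).
\end{equation}
Since $\beta'$ has bounded variation, $\|\beta(\cdot-y)-\beta(\cdot-y')\|_V\lesssim\dist(y-y',\ZZ)$. Let $D_\Gamma$ be the sum of $(g_{i-1}-1)^2$ over the knots $x_i\in\Gamma$. By \eqref{eq:scale}, \eqref{eq:abel} and \eqref{eq:o3},
\[
\Big|\int\frac{z^\circ}{\bl}\,d\bN\Big|\lesssim\sqrt{\log n}\sum_\Gamma Y_\Gamma\big(1+\sqrt{\ell D_\Gamma}\big)\lesssim\sqrt{J\log n\,(J/\ell+\ell D)}\lesssim J\ell+\sqrt{J\ell\,D\log n}.\qedhere
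\]
\end{proof}

\paragraph{Deforming the lattice.}
For a knot sequence $\mathbf x=(x_i)$ on the line with gaps $g_i\in[1/2,3/2]$, let $f_0(x)=x^q/q!$ and $M_{\mathbf x}=f_0-Qf_0-c_q$, where $c_q$ is a constant. By (S3) this construction commutes with translations. For integer knots it gives a $1$-periodic monospline, so we can choose $c_q$ to make $M_\ZZ=\beta$. On the $i$th gap,
\begin{equation}\label{eq:loc}
M_{\mathbf x}(x_i+y)=\Psi(y;g_{i-q},\dots,g_{i+q}),
\end{equation}
where $\Psi$ is a polynomial in $y$ whose coefficients are fixed smooth functions of the gaps. Three consequences will be used.
\begin{itemize}
\item On the $i$th gap, $M_{\mathbf x}-\beta(\cdot-x_i)=O(\max_{|j-i|\le q}|g_j-1|)$.
\item Moving every knot by at most $\delta$ changes $M_{\mathbf x}$ by $O(\delta)$.
\item The integral of $M_{\mathbf x}^2$ over the $i$th gap is a fixed smooth function of $g_{i-q},\dots,g_{i+q}$.
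\end{itemize}
We shall move knots along the tent function
\[
\chi_i=\ell^{-1}\big(\min\{i,\ell-i\}-3q\big)_+,\qquad 0\le i\le\ell .
\]

\begin{lemma}[The lattice fits the noise]\label{lem:Z}
There is a $c_0>0$ such that $\log Z\ge-\cF+c_0J\ell$ with high probability.
\end{lemma}

\begin{proof}
Place knots at the inner block endpoints, at $x=1,\dots,\lfloor R_I\rfloor-1$ in each active block, and with spacing of order $h\log n$ in each flat block. Their number is $k=J\int\rho+O(J/\log n)$. Fix a small $s>0$. In every strip $\Gamma$, except the first and the last two of each block, choose a sign $\tau_\Gamma$ and move the $i$th knot of the strip by $\tau_\Gamma s\chi_i$ in the coordinate $x$.

Write $M^\pm$ for the two resulting functions $M_{\mathbf x}$ on such a strip, and put $M^\pm=\beta$ on the other strips. The changes of the gaps are at most $s/\ell$ and sum to zero. So the first order term in the expansion of $\int_\Gamma(M^\pm)^2$ vanishes. Also $M^\pm(x)=\beta(x\mp s\chi_i)+O(s/\ell)$ on the $i$th unit cell of the strip. On the modified strips we therefore have
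\begin{equation}\label{eq:pm}
\int_\Gamma(M^\pm)^2=b\ell+O(s^2/\ell),\qquad \int_\Gamma(M^+-M^-)^2\gtrsim s^2\ell .
\end{equation}
Let $e_\tau=\eps\bs M^{\tau_\Gamma}$ on each strip $\Gamma$, and $e_\tau=0$ on flat blocks.

Let $\mathcal U_\tau$ be the set of splines with $k$ knots, each within $h/\log n$ of its prescribed position, whose coefficients satisfy $|\theta_i-Q_i(\la_0)+c_q\eps\bs|\le\eps/\log n$. Here $Q_i$ is computed from the actual knots, and $\bs$ is evaluated at the left end of $\operatorname{supp}B_i$. These coefficients lie in $[\la_-,\la_+]$. Under either knot prior the conditional probability of the positions is at least $k!\,(h/\log n)^k$. Hence
\[
\log\Pi(\mathcal U_\tau)\ge-\gamma k\log n-CJ\log\log n .
\]

For $\la\in\mathcal U_\tau$, consider $\la-\la_0-e_\tau$. By (S3) it is $O(\eps\log^qn)$ within $2q+2$ gaps of a block endpoint, which is a set of measure $O((\log n)^{-2q-1})$. Elsewhere it is $O(\eps/\log n)$ on active blocks. On flat blocks, where $|\la_0^{(q)}|\lesssim(\log n)^{-q-1/2}$, it is $O(\eps/\sqrt{\log n})$. By \eqref{eq:scale} and \eqref{eq:pm},
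\[
n\KL(\la)=\frac n2\int\frac{e_\tau^2}{\bl}+O(J)\le\frac{b}{\kappa}\gamma J\log n\int\rho+Cs^2J\ell+CJ .
\]
Let $f_\tau$ be the prior average of $\log(\la/\la_0)-e_\tau/\bl$ over $\mathcal U_\tau$. The same estimates give $n\|f_\tau\|_2^2\lesssim J$ and $\|f_\tau\|_\infty=o_*$. There are $e^{O(J/\ell)}$ sign vectors, so by Bernstein's inequality $\max_\tau|\int f_\tau\,d\bN|\lesssim J$ with high probability. Jensen's inequality on $\mathcal U_\tau$ now gives
\[
\log Z\ge-\cF-Cs^2J\ell-CJ\log\log n+\sum_\Gamma\max\{X^+_\Gamma,X^-_\Gamma\},\qquad X_\Gamma^\pm=\int_\Gamma\frac{\eps\bs M^\pm}{\bl}\,d\bN .
\]
On a modified strip, $X_\Gamma^+-X_\Gamma^-$ has variance at least $cs^2\ell^4$ and bounded kurtosis. So the maximum has mean $\frac12\EE_0|X_\Gamma^+-X_\Gamma^-|\ge cs\ell^2$. On the other strips it has mean zero. The maxima divided by $\ell^2$ are independent and have bounded moments. By $(*)$ the sum is at least $csJ\ell$ with high probability, where $c$ does not depend on $s$. Choose $s$ small.
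\end{proof}

\paragraph{Posterior concentration.}
Let $\psi(y)=e^{-y}-1+y$, and for a bounded function $g$ put
\[
\Lambda(g)=n\int(\la-\la_0)g-n\int\la\,\psi(g).
\]
Markov's inequality and pointwise maximization over $g$ give, respectively,
\begin{equation}\label{eq:chern}
\PP_\la\Big(\int g\,d\bN\le y\Big)\le e^{y-\Lambda(g)},\qquad \Lambda(g)\le n\KL(\la).
\end{equation}
As in the usual testing argument \cite{GGV}, Lemmas \ref{lem:noise} and \ref{lem:Z} and a change of measure show that, for any set $\mathcal A$ of splines,
\begin{equation}\label{eq:test}
\EE_0\Pi(\mathcal A\mid N)\le e^{\cF}\int_{\mathcal A}\PP_\la(\Omega)\,\Pi(d\la)+O(n^{-4}).
\end{equation}

We first restrict attention to
\[
\cC=\{K\le J\log^2n,\ \|\la-\la_0\|_2\le\eps\log^2n\}.
\]
The set $\{K>J\log^2n\}$ has prior mass at most $e^{-cJ\log^2n}$. For any other $\la\notin\cC$, take $g=\eta(\la-p)$ with $\eta>0$ small. Then $\Lambda(g)\gtrsim n\|\la-p\|_2^2\gtrsim J\log^5n$. On $\Omega$, by \eqref{eq:o1} and \eqref{eq:poly},
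\[
\int g\,d\bN\lesssim\|\la-p\|_2\sqrt{nJ\log^3n}+J\log^3n .
\]
So $\PP_\la(\Omega)\le e^{-cJ\log^5n}$. Since $\cF\lesssim J\log n$, we get $\EE_0\Pi(\cC^c\mid N)=O(n^{-4})$.

For $\la\in\cC$ take $g=(r+\eta v)/\bl$. Here $\|r\|_\infty$ and $\|v\|_2$ are at most $\eps$ times a power of $\log n$, and $\|\la-\bl\|_2=o_*$. We use the orthogonality of $r$ and $v$ on blocks and the bound
\[
\psi(g)\le\psi(r/\bl)+\eta\,\psi'(r/\bl)\,v/\bl+C\eta^2v^2 .
\]
They give
\[
n\int(\la-\la_0)g=n\int\frac{r^2+\eta v^2}{\bl}+o(J),\qquad
n\int\la\psi(g)\le\frac n2\int\frac{r^2}{\bl}+C\eta^2n\|v\|_2^2+o(J).
\]
Together with \eqref{eq:energy} this shows that, for all small $\eta\ge0$,
\begin{equation}\label{eq:Lam}
\Lambda(g)\ge\cF-\gamma K\log n+cD\log n+c\eta n\|v\|_2^2-CJ .
\end{equation}
On $\Omega$, for fixed $\eta>0$, Lemma \ref{lem:noise} gives
\[
\int g\,d\bN\le\tfrac12c\eta n\|v\|_2^2+C\eta D\log n+C_\eta J\ell,
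\]
where $c$ is the constant in \eqref{eq:Lam} and $C$ does not depend on $\eta$. Fixing $\eta$ small, we conclude from \eqref{eq:chern} that
\[
\log\PP_\la(\Omega)\le-\cF+\gamma K\log n-c\big(D\log n+n\|v\|_2^2\big)+CJ\ell .
\]
By \eqref{eq:KD}, $(K+J)\log\log n=o(J\ell+D\log n)$. We insert the last display into \eqref{eq:test}, split according to the value of $K$, and use Lemma \ref{lem:prior}. For a large constant $A$, the set
\[
\cT=\cC\cap\big\{D\log n+n\|v\|_2^2\le AJ\ell\big\}
\]
then satisfies
\begin{equation}\label{eq:typ}
\EE_0\Pi(\cT^c\mid N)=O(n^{-4}).
\end{equation}

\paragraph{Conclusion.}
On $\cT$ we have $D\lesssim J/\ell^2$, $K\lesssim J$ and $\|\la-\la_0-z\|_2\lesssim\eps/\ell$. The number of gaps in an active block differs from $R_I$ by at most $\sum|g_i-1|$. Summed over all active blocks this is $O(\sqrt{JD})=O(J/\ell)$. Flat blocks contain at most $D$ knots and contribute $O(1/\log n)$ to $\int\rho$. This gives \eqref{eq:dens} at block endpoints, and monotonicity gives it everywhere.

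Every gap of an active block, other than the first and last, is a knot interval of $\la$. On it,
\[
\br\Delta/h=g_i,\qquad |\beta(x-x_i)-\beta(U)|\lesssim\min\{1,|g_i-1|\}.
\]
Since $g\min\{1,(g-1)^2\}\lesssim(g-1)^2$, these gaps contribute $O(hD)+o_*$ both to the integral in \eqref{eq:cryst} and to $\eps^{-2}\|z-\eps\sigma\beta(U)\|_2^2$. A first or last gap contributes $O(hg_i)=O(h+h(g_i-1)^2)$. The flat blocks contribute $O(1/\log n)$, since $\sigma^2\asymp\rho$. In both cases the total is $O(\ell^{-2})$, which proves \eqref{eq:cryst} and \eqref{eq:exp}. \qed

\subsection{Proof of Theorem \ref{thm:spread}}\label{sec:p2}

\paragraph{Proof of \eqref{eq:var}.}
We use a Poisson version of Stein's identity \cite{St} between fitted noise and degrees of freedom. Adding a point $t$ to the data multiplies the likelihood by $\la(t)$. The Mecke equation \cite[Theorem 4.1]{LP} states that $\EE_0\int F(t,N)\,N(dt)=n\EE_0\int F(t,N+\delta_t)\la_0(t)\,dt$ for bounded measurable $F$. For bounded $f$, it therefore gives
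\begin{equation}\label{eq:mecke}
\EE_0\,\EE\Big[\int f(t,\la(t))\,\bN(dt)\,\Big|\,N\Big]
=n\,\EE_0\int\frac{\Cov\big(f(t,\la(t)),\la(t)\mid N\big)}{\hat\la(t)}\,\la_0(t)\,dt .
\end{equation}
If $\partial_yf(t,y)\asymp1$ for $y\in[\la_-,\la_+]$, the right side is of the same order as $n\EE_0\int\Var(\la(t)\mid N)\,dt$. The inner integral on the left is always $O(n+N[0,1])$. By the Cauchy--Schwarz inequality, events in $(N,\la)$ of probability $O(n^{-4})$ therefore contribute $o(1)$. Since $J\ell/n\asymp\eps^2/\ell^2$, it suffices to bound the inner integral by $CJ\ell$ from above for one such $f$, and by $cJ\ell$ from below for another, outside such events.

For the upper bound take $f(t,y)=(y-p(t))/\bl(t)$. The inner integral is $\int(r+v)/\bl\,d\bN$. By Lemma \ref{lem:noise} it is $O(J\ell)$ when $N\in\Omega$ and $\la\in\cT$. Now use \eqref{eq:typ}.

For the lower bound take $f(t,y)=\log(y/\la_0(t))$. The inner integral is $G(\la)=L(\la)+n\KL(\la)$. By \eqref{eq:chern}, \eqref{eq:Lam} with $\eta=0$, \eqref{eq:KD} and Lemma \ref{lem:prior},
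\[
\int_\cC e^{-n\KL(\la)}\,\Pi(d\la)\le\exp(-\cF+CJ\log\log n).
\]
On the event of Lemma \ref{lem:Z}, the posterior mass of $\cC\cap\{G\le c_0J\ell/2\}$ is therefore at most $\exp(-c_0J\ell/2+CJ\log\log n)$. Thus $G>c_0J\ell/2$ outside an event of probability $O(n^{-4})$. This proves \eqref{eq:var}.

\paragraph{Proof of \eqref{eq:anti}.}
We use the two-sided deformation argument known from proofs of the Mermin--Wagner theorem \cite{Pf}. Let $q\ge4$, and fix $N\in\Omega$ and $f\in L^2$. The $j$th \emph{window} of a spline is $V_j=[t_{j\ell},t_{(j+1)\ell})$, whenever these knots exist. Call it \emph{good} if it lies in the interior of an active block and
\[
\sum_{\text{gaps in }V_j}(g_i-1)^2\le\frac{A_1}\ell,\qquad n\int_{V_j}(\la-\la_0-z)^2\le A_1\ell^2,\qquad Y_\Gamma\le A_1\sqrt\ell
\]
for every strip $\Gamma$ that meets it. A window satisfying the first inequality has length $\ell+O(1)$ in local coordinates. It thus meets at most three strips, and each strip meets at most three such windows. On $\cT$ there are $(1+o(1))\nu_n$ windows, where $\nu_n=J\int\rho/\ell$. By the definition of $\cT$ and \eqref{eq:o3}, we can fix $A_1$ so that at least $\nu_n/2$ of them are good.

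Consider a good window, with knots $x_0,\dots,x_\ell$ in local coordinates. Define $\zeta_i$ by $\theta_i=Q_i(\la_0)+\eps\bs(\zeta_i-c_q)$. Then on $[x_q,x_{\ell-q}]$,
\[
\la-\la_0=\eps\bs\Big(M_{\mathbf x}+\sum_i\zeta_iB_i\Big)+\eps\,o_* .
\]
By (S1) and the definition of a good window, $\sum\zeta_i^2\lesssim1/\ell$, the sum being over the B-splines supported in $[x_q,x_{\ell-q}]$.

For $|s|\le1/\ell$, let $T_s$ replace each $x_i$ by $x_i^s=x_i+s\chi_i$ and keep the $\zeta_i$ fixed. It changes $\la$ only on $V'=[x_{2q},x_{\ell-2q}]$, and the coefficients stay in $[\la_-,\la_+]$. Let $m_s$ be the function $M_{\mathbf x}+\sum\zeta_iB_i$ for the moved knots. On $V'$, the function $\log(T_s\la/\la_0)-\eps\bs m_s/\bl$ has uniform norm and total variation $\eps\,o_*$. By \eqref{eq:o1} and \eqref{eq:scale},
\[
L(T_s\la)=\text{const}+w_I\sqrt{\log n}\int_{V'}m_s\,dW-\frac{\gamma\log n}\kappa\int_{V'}m_s^2\,dx+o(1),
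\]
uniformly, where the constant does not depend on $s$.

We bound the second derivatives of the two integrals. The integral of $m_s^2$ is a sum of at most $\ell$ smooth functions of neighbouring gaps and coefficients $\zeta_i$, and the gaps move at speed at most $1/\ell$. Its second derivative is therefore $O(1/\ell)$.

Since $q\ge4$, $m_s(x)$ is twice continuously differentiable in $s$. Differentiating \eqref{eq:loc}, and the analogous formula for the B-splines, shows that on the $i$th moved gap
\[
\partial_sm_s=-\chi_i\beta'(\cdot-x_i^s)+O(d_i),\qquad \partial_s^2m_s=\chi_i^2\beta''(\cdot-x_i^s)+O(d_i).
\]
Here $d_i$ is $1/\ell$ plus the sum of the neighbouring $|g_j-1|$ and $|\zeta_j|$. The remainders are $O(d_i)$ both uniformly and in variation on the gap. We have $\sum d_i^2\lesssim1/\ell$ and hence $\sum d_i\lesssim1$. So the remainders contribute $O(\sqrt\ell)$ to $\int\partial_s^2m_s\,dW$. The main terms also contribute $O(\sqrt\ell)$, by \eqref{eq:abel}, because $\beta'''$ has bounded variation and $\sum_i(|\chi_{i+1}-\chi_i|+|g_i-1|)\lesssim1$. Altogether,
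\begin{equation}\label{eq:curv}
L(T_s\la)+L(T_{-s}\la)-2L(\la)\ge-Cs^2\ell^2-o(1).
\end{equation}
The formula for $\partial_sm_s$ also shows that $m_s-m_0$ differs from the function $-s\chi_i\beta'(\cdot-x_i)$, defined gap by gap, by $O(|s|/\sqrt\ell)$ in $L^2$. Hence
\begin{equation}\label{eq:sep}
n\int_{V_j}(T_s\la-\la)^2\ge cs^2\ell^4-o(1).
\end{equation}

Fix an integer $k_*$, and then a small $\delta_1>0$. Choose $s_0\in[\delta_1/\ell,2\delta_1/\ell]$, depending only on $K$ and on the block containing $V_j$, such that $s_0h/(\br\ell)$ is a multiple of $(K+q)^{-2}$. For $|k|\le2k_*$ the map $T_{ks_0}$ fixes $K$ and $V_j$, translates the knots by grid steps, and translates the coefficients by an amount depending only on the knots. It therefore preserves either version of the prior.

Let $\mathcal A_j$ be the set of $\la\in\cT$ for which $V_j$ is good and $n\int_{V_j}(\la-f)^2\le c\delta_1^2\ell^2/5$, with $c$ as in \eqref{eq:sep}. By \eqref{eq:sep}, the sets $T_{ks_0}\mathcal A_j$ with $|k|\le k_*$ are disjoint. If $\delta_1$ is small enough, the right side of \eqref{eq:curv} is at least $-1$ for these shifts. By the inequality of arithmetic and geometric means,
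\[
\Pi(T_{ks_0}\mathcal A_j\mid N)+\Pi(T_{-ks_0}\mathcal A_j\mid N)\ge2e^{-1/2}\,\Pi(\mathcal A_j\mid N).
\]
Summing over $1\le k\le k_*$ gives $\Pi(\mathcal A_j\mid N)\le1/k_*$.

If $\la\in\cT$ and $\|\la-f\|_2\le\delta\eps/\ell$, then $n\|\la-f\|_2^2\lesssim\delta^2\nu_n\ell^2$. For small $\delta$, such a $\la$ belongs to $\mathcal A_j$ for at least $\nu_n/4$ indices $j$, out of at most $2\nu_n$ possible ones. Therefore
\[
\Pi(\|\la-f\|_2\le\delta\eps/\ell\mid N)\le8/k_*+\Pi(\cT^c\mid N),
\]
uniformly in $f$. Take $k_*>16/\eta$ and use \eqref{eq:typ}. \qed

\subsection{Proof of Theorem \ref{thm:cov}}\label{sec:p3}

By \eqref{eq:dens}, the knot intervals that meet a given compact subset of $\{\rho>0\}$ have lengths tending to zero, uniformly on $\cT$. On each of them $U$ runs linearly through $[0,1)$. Hence, for every continuous $F$,
\begin{equation}\label{eq:equi}
\int_0^1w(t)F(U(t))\,dt\to\int_0^1w\int_0^1F
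\end{equation}
uniformly on $\cT$. This holds first for continuous $w$ with compact support in $\{\rho>0\}$, and then, by approximation, for every integrable $w$ that vanishes outside that set.

(i) For a posterior draw, the two limits follow from \eqref{eq:exp} and \eqref{eq:equi}, with $w=1_E$ and $w=\sigma^2$. Here we use $b\sigma^2=\gamma\la_0\rho/q$. By \eqref{eq:var}, $\|\la-\hat\la\|_2=O_P(\eps/\ell)$, so the same limits hold for $\hat\la$.

(ii) By Markov's and Chebyshev's inequalities, $R_\alpha^2\le\alpha^{-1}\int\Var(\la(t)\mid N)\,dt$, and $I_\alpha(t)$ lies within $\{2\Var(\la(t)\mid N)/\alpha\}^{1/2}$ of $\hat\la(t)$. If $L_n=o(\ell)$, then by \eqref{eq:var} the inflated radius is $o_P(\eps)$, and the inflated interval at $\xi$ lies within $o_P(\eps)$ of $\hat\la(\xi)$. The first limit in (i) has no atoms and the second is positive, so both coverage probabilities tend to zero. If $q\ge4$, then \eqref{eq:anti} with $\eta<1-\alpha$ gives $R_\alpha\ge\delta\eps/\ell$ with probability tending to one. Part (i) then gives the last claim of (ii).

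(iii) By \eqref{eq:cryst}, $\rho(\xi)\Delta(\xi)/h\to1$ in probability. Also $\hat\la(\xi)/\la_0(\xi)\to1$ in probability. Since $\log n/(nh)=\eps^2$, the half-width of the interval at $\xi$ is $(1+o_P(1))z_\alpha\sqrt b\,\eps|\sigma(\xi)|$. The first claim now follows from (i).

Finally, $\hat\la$ is bounded below and converges to $\la_0$ in $L^2$ in probability, while $\sigma\beta(U)$ is bounded. So \eqref{eq:exp}, \eqref{eq:var} and \eqref{eq:equi} give
\[
\frac1{\eps^2}\int\frac{(\hat\la-\la_0)^2}{\hat\la}\to b\int\frac{\sigma^2}{\la_0}=\frac\gamma q\int\rho
\]
in probability. Since $Kh\to\int\rho$ in probability by \eqref{eq:dens}, the second claim follows. \qed

\end{document}
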